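\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\mathbb{R}^d_{\theta}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title[Connes integration formula: optimal regularity]{Connes integration formula for the noncommutative plane: optimal regularity and arbitrary traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Connes integration formula on the Moyal plane $\Rt$ for the Sobolev space $W^{d/2,1}$ and show that this order is optimal. We also describe all $x$ for which $x(1-\Delta)^{-d/2}$ is of weak trace class, and we evaluate every trace, continuous or not, on these operators.
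\end{abstract}

\maketitle

\section{Introduction}

On a compact $d$-dimensional Riemannian manifold, the integral of a smooth function $f$ equals, up to a constant, the Dixmier trace of $M_f(1-\Delta)^{-\frac d2}$ \cite{action}. The scope of this formula is known exactly. The operator belongs to the ideal $\LL_{1,\infty}$ if and only if $f\in L_2,$ and then every normalised trace on $\LL_{1,\infty}$ returns the integral \cite{LPS,KLPS}.

We ask the same questions for the noncommutative plane $\Rt,$ where $\theta$ is a non-degenerate antisymmetric real matrix (so $d$ is even). Following earlier work in \cite{gayral,CGRS}, Sukochev and Zanin \cite[Theorem 1.1]{SZ} proved that, for $x\in W^{d,1}(\Rt),$ one has $x(1-\Delta)^{-\frac d2}\in\LL_{1,\infty}$ and
\begin{equation}\label{cif}
\varphi(x(1-\Delta)^{-\frac d2})=c_\theta\,\tau_\theta(x),\qquad c_\theta=\frac{\sqrt{\det\theta}}{2^{d/2}(d/2)!},
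\end{equation}
for all normalised continuous traces $\varphi.$ (We normalise the trace $\tau_\theta$ to be $1$ on minimal projections. The factor $c_\theta$ is not displayed in \cite{SZ}.) The $d$ derivatives are needed for the Cwikel estimates of Levitina, Sukochev and Zanin \cite{LeSZ}. The formula was later extended to a $C^*$-algebraic trace theorem \cite{MSZ}. Pang, Wang and Zhang \cite{PWZ} recently obtained Cwikel estimates for arbitrary $\theta$ and, for Schwartz $x,$ the asymptotics of the singular values. To our knowledge, the optimal smoothness and the role of the continuity of $\varphi$ have not been determined.

Our first result halves the number of derivatives and shows that it cannot be reduced further. By $H^{s,1}(\Rt)$ we denote the Bessel potential space.

\begin{thm}\label{main}
If $x\in W^{\frac d2,1}(\Rt),$ then
\begin{equation}\label{cwikel}
\|x(1-\Delta)^{-\frac d2}\|_{1,\infty}\leq C\|x\|_{W^{\frac d2,1}}
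\end{equation}
and \eqref{cif} holds for every normalised continuous trace. Moreover, $x(1-\Delta)^{-\frac d2}\in\LL_{1,\infty}$ for all $x\in W^{k,1}(\Rt)$ if and only if $k\geq\frac d2,$ and for all $x\in H^{s,1}(\Rt)$ if and only if $s>\frac d2.$
\end{thm}

So at the critical order the two Sobolev scales behave differently. This mirrors the classical fact that $W^{\frac d2,1}(\R^d)$ embeds into $L_2(\R^d)$ while $H^{\frac d2,1}(\R^d)$ does not.

The second result is a necessary and sufficient condition, stated inside the algebra $L_\infty(\Rt).$ Let $X=(X_1,\dots,X_d)$ be the noncommuting coordinates, so that $|X-s|^2$ is a harmonic oscillator centred at $s\in\R^d.$ Let $N(\varepsilon,y)$ be the number of singular values of $y$ exceeding $\varepsilon,$ counted with respect to $\tau_\theta.$

\begin{thm}\label{criterion}
Let $x\in L_\infty(\Rt).$ We have $x(1-\Delta)^{-\frac d2}\in\LL_{1,\infty}$ if and only if
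$$\sup_{\varepsilon>0}\ \varepsilon\int_{\R^d}N\big(\varepsilon,\,x(1+|X-s|^2)^{-\frac d2}\big)ds<\infty.$$
This supremum is equivalent to $\|x(1-\Delta)^{-\frac d2}\|_{1,\infty}.$
\end{thm}

The third result evaluates all traces on the whole of this class. Set $Z={\rm diag}(\{\frac1{k+1}\}_{k\geq0}).$ In the expression $x\otimes Z,$ we regard $x$ as an operator on $L_2(\R^{d/2}).$

\begin{thm}\label{all traces}
Let $x\in L_\infty(\Rt)$ be such that $x(1-\Delta)^{-\frac d2}\in\LL_{1,\infty}.$
\begin{enumerate}[{\rm (a)}]
\item We have $x\in L_1(\Rt)$ and, for every trace $\varphi$ on $\LL_{1,\infty},$
$$\varphi(x(1-\Delta)^{-\frac d2})=c_\theta\,\varphi(x\otimes Z).$$
For normalised continuous traces, this reduces to \eqref{cif}.
\item Formula \eqref{cif} holds for all normalised traces if and only if
$$\sup_{n\geq1}\big|\tau_\theta\big(x\log\max\{|x|,\tfrac1n\}\big)\big|<\infty.$$
For $x\geq0,$ this means that $x$ has finite entropy: $\tau_\theta(x|\log x|)<\infty.$
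\end{enumerate}
The condition in {\rm (b)} fails for some positive $x\in\bigcap_{k\geq0}W^{k,1}(\Rt).$
\end{thm}

In particular, no Sobolev assumption allows one to remove the continuity of $\varphi$ from Theorem \ref{main} or from \cite[Theorem 1.1]{SZ}.

Section \ref{prelims} collects the known results we use. In Section \ref{cwikel section}, we prove \eqref{cwikel} by writing the identity operator in terms of Calder\'on--Zygmund kernels and applying Parcet's weak type theorem. In Section \ref{criterion section}, we prove Theorem \ref{criterion} by means of coherent states and use it to obtain the negative part of Theorem \ref{main}. Traces are computed in Section \ref{trace section}, where the proof of Theorem \ref{main} is completed.

\section{Preliminaries}\label{prelims}

\subsection{General notation}
We write $m=\frac d2$ and $\BB_r=\{t\in\R^d:|t|\leq r\}.$ The letter $C$ denotes constants which may change from line to line and may depend on $d$ and $\theta.$

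For a compact operator $T,$ let $\mu(k,T),$ $k\geq0,$ be its singular values and let $N(\varepsilon,T)$ count those exceeding $\varepsilon.$ The Schatten ideals are denoted by $\LL_p,$ and $\LL_{p,\infty}$ is the quasi-Banach ideal with quasi-norm $\|T\|_{p,\infty}=\sup_k(k+1)^{1/p}\mu(k,T).$ Note that $\|T\|_{1,\infty}=\sup_\varepsilon\varepsilon N(\varepsilon,T),$ and that this quantity is lower semicontinuous in the uniform norm. We freely use the inequalities
$$\mu(j+k,S+T)\leq\mu(j,S)+\mu(k,T),\qquad\mu(j+k,ST)\leq\mu(j,S)\mu(k,T),$$
and the quasi-triangle and H\"older inequalities which they imply.

Let $A,B\geq0$ be bounded, with $AB\in\LL_{1,\infty},$ and let $0<s<1.$ The Araki--Lieb--Thirring inequality (see \cite{Kosaki}) states that $\prod_{k\leq n}\mu(k,A^sB^s)\leq\prod_{k\leq n}\mu(k,AB)^s$ for all $n.$ Consequently,
\begin{equation}\label{alt}
\|A^sB^s\|_{\frac1s,\infty}\leq(e\|AB\|_{1,\infty})^s,\qquad\|A^sB^s\|_2^2\leq\sum_{k\geq0}\mu(k,AB)^{2s}.
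\end{equation}

We need the following special case of \cite[Theorem A]{Parcet} (see also \cite{Cadilhac}).

\begin{thm}\label{parcet}
Let $K\in C_c^\infty(\R^d\setminus\{0\})$ satisfy $|K(t)|\leq|t|^{-d}$ and $|{\rm grad}\,K(t)|\leq|t|^{-d-1},$ and let its Fourier transform be bounded by $1.$ For every Bochner integrable $F:\R^d\to\LL_1$ and every $\varepsilon>0,$
$$\varepsilon\int_{\R^d}N(\varepsilon,(K*F)(s))ds\leq C_d\int_{\R^d}\|F(s)\|_1ds.$$
\end{thm}

\subsection{Traces on $\LL_{1,\infty}$}
A trace is a unitarily invariant linear functional $\varphi$ on $\LL_{1,\infty}.$ By unitary invariance, it can be evaluated on operators acting on any separable infinite dimensional Hilbert space. Its value on a positive operator depends only on the singular values. It is normalised if $\varphi(Z)=1.$ Every trace is a linear combination of two normalised ones.

Let $\Sigma_n(T)$ be the sum of the first $n$ eigenvalues of $T,$ repeated according to algebraic multiplicity and ordered by decreasing modulus. The next theorem goes back to Kalton \cite{Kalton}; see \cite[Sections 5.7 and 10.1]{LSZ}.

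\begin{thm}\label{kalton}
If $S,T\in\LL_{1,\infty},$ then $\Sigma_n(S+T)=\Sigma_n(S)+\Sigma_n(T)+O(1).$ All traces vanish on $T$ if and only if $\Sigma_n(T)=O(1).$
\end{thm}

\subsection{Noncommutative plane: algebra}
We refer to \cite[Section 6]{LeSZ} and \cite[Chapter 1]{Folland} for the facts below. On $\HH=L_2(\R^d),$ consider the unitaries
$$(U(t)\xi)(u)=e^{\frac i2\langle t,\theta u\rangle}\xi(u-t),\qquad(V(t)\xi)(u)=e^{-\frac i2\langle t,\theta u\rangle}\xi(u-t).$$
(The opposite sign convention amounts to replacing $\theta$ with $-\theta.$) We have $U(t)U(s)=e^{\frac i2\langle t,\theta s\rangle}U(t+s),$ and the coordinates $X_j$ are defined by $U(t)=e^{i\langle t,X\rangle}.$ The operators $U(t)$ generate the von Neumann algebra $L_\infty(\Rt),$ and every $V(t)$ commutes with it.

The Schr\"odinger representation identifies $L_\infty(\Rt)$ with the algebra of all bounded operators on $\hh=L_2(\R^m),$ the trace $\tau_\theta$ with the standard trace, and $L_p(\Rt)$ with $\LL_p(\hh).$ Norms and singular values of elements of $L_\infty(\Rt)$ always refer to this representation.

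Set $\kappa=(2\pi)^{-m}\sqrt{\det\theta},$ so that $c_\theta=\kappa|\BB_1|.$ For $y\in L_1(\Rt),$ let $\hat y(t)=\tau_\theta(U(t)^*y).$ The map $y\mapsto\kappa^{1/2}\hat y$ extends to a unitary from $L_2(\Rt)$ onto $\HH,$ and $y=\kappa\int\hat y(t)U(t)dt.$ This unitary turns left multiplication by $x\in L_\infty(\Rt)$ into the action of $x$ on $\HH.$

\subsection{Noncommutative plane: calculus}
Let $\nabla=(D_1,\dots,D_d),$ where $D_j$ is multiplication by the $j$-th variable on $\HH,$ and let $-\Delta=\sum_jD_j^2.$ Throughout,
$$g(t)=(1+|t|^2)^{-\frac d2},\qquad G=g(\nabla)=(1-\Delta)^{-\frac d2}.$$
The integral kernel of $y\in L_2(\Rt)$ on $\HH$ has modulus $\kappa|\hat y(u-v)|.$ Hence (see \cite[Lemma 7.1]{LeSZ})
\begin{equation}\label{hs}
\|yk(\nabla)\|_2^2=\kappa\|y\|_2^2\|k\|_2^2.
\end{equation}
By monotone convergence, this holds for all non-zero bounded $y$ and $k,$ with the value $\infty$ allowed.

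The derivatives are $\partial_jx=[D_j,x],$ so that $\widehat{\partial^\alpha x}(t)=t^\alpha\hat x(t).$ For $k\in\mathbb{Z}_+,$ the space $W^{k,1}(\Rt)$ consists of those $x$ for which $\|x\|_{W^{k,1}}=\sum_{|\alpha|\leq k}\|\partial^\alpha x\|_1$ is finite. From \cite[Section 7]{LeSZ} we take the qualitative statement
\begin{equation}\label{old}
x\in W^{d,1}(\Rt)\ \Longrightarrow\ xG\in\LL_{1,\infty}.
\end{equation}

For a bounded function $k,$ let $T_k$ be the operator on $L_2(\Rt)$ corresponding to $k(\nabla),$ that is, $\widehat{T_ky}=k\hat y.$ The Bessel potential space of order $s\geq0$ is $H^{s,1}(\Rt)=T_{g^{s/d}}(L_1(\Rt)).$

The translations $\sigma_s(y)=U(s)^*yU(s)$ form a strongly continuous group of isometries of $L_1(\Rt),$ and $\widehat{\sigma_s(y)}(u)=e^{i\langle u,\theta s\rangle}\hat y(u).$ If $k$ has an integrable Fourier transform, then $T_k$ is an absolutely convergent integral of translations and so is bounded on $L_1(\Rt).$ This applies to all symbols of negative order. Therefore,
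\begin{equation}\label{embed}
H^{s,1}\subset W^{k,1}\quad(s>k),\qquad H^{s,1}\subset H^{s',1}\quad(s>s').
\end{equation}
For $x\in L_1(\Rt)$ and $\delta>0,$ define $x_\delta$ by $\hat x_\delta(t)=e^{-\delta|t|^2}\hat x(t).$ It is an average of translates of $x$ with respect to a Gaussian probability measure. Thus $x_\delta$ belongs to every $W^{k,1}(\Rt),$ satisfies $\|x_\delta\|_{W^{k,1}}\leq\|x\|_{W^{k,1}},$ and tends to $x$ in $L_1(\Rt)$ (hence uniformly) as $\delta\to0.$

\section{Cwikel estimate with $d/2$ derivatives}\label{cwikel section}

Writing $k$ as a product of two square integrable functions, we obtain from \eqref{hs} that
\begin{equation}\label{l1}
\|ak(\nabla)b\|_1\leq\kappa\|k\|_1\|a\|_2\|b\|_2,\qquad k\in L_1\cap L_\infty,\quad a,b\in L_2(\Rt).
\end{equation}
The next lemma is a substitute for \eqref{l1} for non-integrable functions with cancellation. Its proof uses the transference method of Coifman and Weiss \cite{CW}. The idea of deriving $\LL_{1,\infty}$-estimates from Parcet's theorem by transference appears in \cite{CPSZ}.

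Fix a smooth radial function $\eta$ on $\R^d$ which vanishes on $\BB_1$ and equals $1$ outside $\BB_2.$

\begin{lem}\label{cz lemma}
Let $\Omega\in C^\infty(\R^d\setminus\{0\})$ be homogeneous of degree $-d,$ with mean zero on the unit sphere. If $K=\eta\Omega,$ then
$$\|aK(\nabla)b\|_{1,\infty}\leq C_\Omega\|a\|_2\|b\|_2,\qquad a,b\in L_2(\Rt).$$
\end{lem}
\begin{proof}
Fix $\phi\in C_c^\infty(\R^d)$ with $\int\phi=1.$ Since $|{\rm grad}\,K(t)|\leq C(1+|t|)^{-d-1},$ the function $K-K*\phi$ is bounded and integrable. By \eqref{l1}, it suffices to estimate $a(K*\phi)(\nabla)b.$

Let $S=a\phi(\nabla)b.$ By \eqref{l1}, $\|S\|_1\leq C\|a\|_2\|b\|_2.$ The maps $\beta_t(T)=V(t)TV(t)^*$ form a strongly continuous group on $\LL_1.$ Since $V(t)$ commutes with $a$ and $b,$ we have $\beta_t(S)=a\phi(\nabla-t)b.$ For $R\geq2,$ set $K_R(t)=K(t)(1-\eta(t/R))$ and
$$S_R=\int_{\R^d}K_R(t)\beta_t(S)dt=a(K_R*\phi)(\nabla)b.$$

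We have $|K_R(t)|\leq C|t|^{-d}$ and $|{\rm grad}\,K_R(t)|\leq C|t|^{-d-1}$ uniformly in $R,$ and $K_R$ has mean zero on every sphere centred at $0.$ By \cite[Chapter II, \S3]{Stein}, the Fourier transforms of the functions $K_R$ are uniformly bounded. So Theorem \ref{parcet} applies to $K_R$ with a constant independent of $R.$

Take $F(s)=\chi_{\BB_{3R}}(s)\beta_{-s}(S).$ As $K_R$ is supported in $\BB_{2R},$
$$(K_R*F)(s)=\int_{\R^d}K_R(t)\beta_{t-s}(S)dt=\beta_{-s}(S_R),\qquad s\in\BB_R.$$
This operator is unitarily equivalent to $S_R.$ Hence
$$|\BB_R|\cdot\varepsilon N(\varepsilon,S_R)\leq C|\BB_{3R}|\cdot\|S\|_1,\qquad\varepsilon>0,$$
that is, $\|S_R\|_{1,\infty}\leq3^dC\|S\|_1.$ As $R\to\infty,$ we have $K_R\to K$ uniformly, and so $S_R\to a(K*\phi)(\nabla)b$ in the uniform norm. The assertion follows.
\end{proof}

\begin{prop}\label{cwikel prop}
For every $x\in W^{m,1}(\Rt),$ we have $\|xG\|_{1,\infty}\leq C\|x\|_{W^{m,1}}.$
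\end{prop}
\begin{proof}
Replacing $x$ with $x_\delta$ and letting $\delta\to0,$ we may assume that $x$ belongs to every $W^{k,1}(\Rt).$ Set $M=\|x\|_{W^{m,1}}$ and $L=\|xG\|_{1,\infty}.$ By \eqref{old}, $L<\infty.$ Since $\hat x$ decreases rapidly, $x$ and its derivatives preserve the dense subspace $\{\xi\in\HH:\ |t|^k\xi\in\HH\mbox{ for all }k\geq0\}.$ The computations with unbounded operators below are made on this subspace.

{\bf Step 1:} For $1\leq j\leq m,$ set
$$\zeta_j(t)=t_{2j-1}+it_{2j},\qquad\Omega_j=\frac{\bar\zeta_j^{\,d}}{\sum_{l=1}^m|\zeta_l|^{2d}},\qquad K_j=\eta\Omega_j.$$
The function $\Omega_j$ is smooth away from $0$ and homogeneous of degree $-d.$ The rotation $\zeta_j\mapsto e^{i\pi/d}\zeta_j$ changes its sign, so it has mean zero on the sphere. Clearly, $1=(1-\eta)+\sum_j\zeta_j^mK_j\zeta_j^m.$ Therefore,
\begin{equation}\label{square}
|xG|^2=(xG)^*(1-\eta)(\nabla)\,xG+\sum_{j=1}^m\big(\bar\zeta_j^m(\nabla)xG\big)^*K_j(\nabla)\big(\zeta_j^m(\nabla)xG\big).
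\end{equation}
By the Leibniz rule,
$$\zeta_j^m(\nabla)xG=\sum_{l=0}^m\binom ml\big((\partial_{2j-1}+i\partial_{2j})^lx\big)\cdot(\zeta_j^{m-l}g)(\nabla),$$
and similarly for $\bar\zeta_j.$ Here, $|\zeta_j^{m-l}g|(t)\leq(1+|t|^2)^{-\frac d4-\frac l2}.$ This bound is square integrable if $l\geq1$ and equals $g^{1/2}$ if $l=0.$

Thus \eqref{square} expresses $|xG|^2$ as a sum of a fixed number of operators
\begin{equation}\label{term}
(y_1w_1(\nabla))^*K(\nabla)\,y_2w_2(\nabla),\qquad K\in\{1-\eta,K_1,\dots,K_m\},
\end{equation}
where each pair $(y,w)=(y_i,w_i)$ is of one of the following types:
\begin{enumerate}[{\rm (i)}]
\item $\|y\|_1\leq CM,$ and $w$ is bounded with $\|w\|_2\leq C;$
\item $y=x$ and $|w|\leq g^{1/2}.$
\end{enumerate}

{\bf Step 2:} For both types,
$$\big\||y|^{\frac12}w(\nabla)\big\|_{2,\infty}\leq C(M+L)^{\frac12}.$$
For type (i), this follows from \eqref{hs}. For type (ii), it follows from \eqref{alt} with $A=|x|,$ $B=G$ and $s=\frac12.$

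Using the polar decompositions $y_i=v_i|y_i|,$ we factorise \eqref{term} as
$$\big(|y_1|^{\frac12}w_1(\nabla)\big)^*\cdot\big(|y_1|^{\frac12}v_1^*K(\nabla)v_2|y_2|^{\frac12}\big)\cdot\big(|y_2|^{\frac12}w_2(\nabla)\big).$$
The middle factor has $\LL_{1,\infty}$-quasi-norm at most $CM,$ by Lemma \ref{cz lemma} if $K=K_j$ and by \eqref{l1} if $K=1-\eta.$ The H\"older inequality for $\LL_{2,\infty}\cdot\LL_{1,\infty}\cdot\LL_{2,\infty}\subset\LL_{\frac12,\infty}$ now gives
$$L^2=\big\||xG|^2\big\|_{\frac12,\infty}\leq CM(M+L).$$
Since $L$ is finite, it follows that $L\leq CM.$
\end{proof}

\section{Necessary and sufficient condition and optimality}\label{criterion section}

In this section, we identify $\HH$ with $L_2(\Rt).$ Set
$$h=(1+|X|^2)^{-\frac d2},\qquad h_s=U(s)hU(s)^*=(1+|X-\theta s|^2)^{-\frac d2}.$$
We recall the standard facts on coherent states \cite[Chapter 1]{Folland}. Let $\pm i\theta_j,$ $\theta_j>0,$ be the eigenvalues of $\theta.$ Bringing $\theta$ to block diagonal form by an orthogonal transformation, one finds an orthonormal (Hermite) basis $\{\phi_\alpha\}_{\alpha\in\mathbb{Z}_+^m}$ of $\hh$ such that
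$$|X|^2\phi_\alpha=\sum_{j=1}^m\theta_j(2\alpha_j+1)\phi_\alpha,\qquad\psi_t:=U(t)\phi_0=e^{-\frac12|z(t)|^2}\sum_\alpha\frac{z(t)^\alpha}{\sqrt{\alpha!}}\phi_\alpha.$$
Here, $z:\R^d\to\mathbb{C}^m$ is a real linear bijection with $\pi^{-m}dz=\kappa\,dt.$ For a bounded function $k,$ set
$$A(k)=\kappa\int_{\R^d}k(t)\,|\psi_t\rangle\langle\psi_t|\,dt\in L_\infty(\Rt).$$
The map $A$ is positive, $A(1)=1,$ and $U(s)A(k)U(s)^*=A(k(\cdot-s)).$ For $k\geq0,$ we have $\tau_\theta(A(k))=\kappa\int k.$

\begin{lem}\label{oscillator}
If $a_s=A(g^2(\cdot-s)),$ then $C^{-1}h_s^2\leq a_s\leq Ch_s^2.$
\end{lem}
\begin{proof}
It suffices to take $s=0.$ The function $g^2$ is bounded above and below by positive multiples of $w(t)=(1+|z(t)|^2)^{-d}.$ Integration in polar coordinates shows that $A(w)$ is diagonal in the basis $\{\phi_\alpha\},$ with entries
$$\frac1{\Gamma(p)}\int_0^\infty(1+r)^{-d}r^{p-1}e^{-r}dr,\qquad p=|\alpha|+m.$$
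This number is at least $(1+p)^{-d}$ by Jensen's inequality. It is at most $1,$ and at most $\Gamma(p-d)/\Gamma(p)$ when $p>d.$ So it is comparable to $(1+|\alpha|)^{-d},$ as is the corresponding eigenvalue of $h^2.$
\end{proof}

Define isometries $J_s:\hh\to\HH$ by $J_s\xi=|\xi\rangle\langle\psi_s|.$ We have $J_s^*y=y\psi_s$ and $xJ_s=J_sx$ for $x\in L_\infty(\Rt).$ Since $A(1)=1,$ we also have $\kappa\int J_sJ_s^*ds=1$ in the weak sense.

\begin{lem}\label{symbols}
We have $J_s^*G^2J_s=a_s$ and $\kappa\int_{\R^d}J_sa_sJ_s^*ds\leq CG^2.$
\end{lem}
\begin{proof}
Since $|\widehat{J_s\xi}(t)|=|\langle\xi,\psi_{t+s}\rangle|,$ it follows that
$$\langle G^2J_s\xi,J_s\xi\rangle=\kappa\int g^2(t)|\langle\xi,\psi_{t+s}\rangle|^2dt=\langle a_s\xi,\xi\rangle.$$
Next, for $y\in L_2(\Rt),$
$$|\langle y\psi_s,\psi_{t+s}\rangle|=|\langle\sigma_s(y)\psi_0,\psi_t\rangle|=\kappa\Big|\int e^{i\langle u,\theta s\rangle}\hat y(u)\langle\psi_u,\psi_t\rangle du\Big|.$$
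We have $|\langle\psi_u,\psi_t\rangle|^2=e^{-|z(u-t)|^2}.$ The Plancherel theorem in the variable $s$ yields
$$\kappa\int\langle a_sy\psi_s,y\psi_s\rangle ds=\kappa^2\iint g^2(t)e^{-|z(u-t)|^2}|\hat y(u)|^2dt\,du.$$
The convolution of $g^2$ with a Gaussian is at most $Cg^2.$ Hence the right hand side is at most $C\|T_gy\|_2^2,$ as required.
\end{proof}

The next argument is an operator-valued form of the inequalities of Berezin \cite{Berezin} and Lieb \cite{Lieb}. By Lemma \ref{symbols}, the upper and lower bounds agree up to a constant.

\begin{proof}[Proof of Theorem \ref{criterion}]
Consider the concave function $\Phi_\varepsilon(r)=\min\{r,\varepsilon^2\}$ and the operators
$$S=xG^2x^*,\qquad f(s)=xa_sx^*,\qquad S_0=\kappa\int J_sf(s)J_s^*ds.$$
By Lemma \ref{symbols}, $J_s^*SJ_s=f(s)$ and $S_0\leq CS.$

The operator $f(s)$ is of trace class on $\hh.$ Applying Jensen's inequality to each vector of its eigenbasis, we obtain $\tau_\theta(J_s^*\Phi_\varepsilon(S)J_s)\leq\tau_\theta(\Phi_\varepsilon(f(s))).$ Integration gives
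$$\Tr(\Phi_\varepsilon(S))\leq\kappa\int\tau_\theta(\Phi_\varepsilon(f(s)))ds.$$

For the converse estimate, we may assume that $\Tr(\Phi_\varepsilon(S))<\infty.$ Then $S$ and $S_0$ are compact. Let $\{y_i\}$ be an orthonormal eigenbasis of $S_0.$ For every $i,$ the map $E\mapsto\kappa\int\langle\chi_E(f(s))J_s^*y_i,J_s^*y_i\rangle ds$ is a probability measure on $[0,\infty)$ with mean $\langle S_0y_i,y_i\rangle.$ By Jensen's inequality,
$$\kappa\int\langle\Phi_\varepsilon(f(s))J_s^*y_i,J_s^*y_i\rangle ds\leq\Phi_\varepsilon(\langle S_0y_i,y_i\rangle).$$
We sum over $i$ and use the min-max principle, together with $\Phi_\varepsilon(Cr)\leq C\Phi_\varepsilon(r)$ for $C\geq1.$ This gives
$$\kappa\int\tau_\theta(\Phi_\varepsilon(f(s)))ds\leq\Tr(\Phi_\varepsilon(S_0))\leq C\,\Tr(\Phi_\varepsilon(S)).$$
In the same way, Lemma \ref{oscillator} allows us to replace $f(s)$ with $xh_s^2x^*.$ Hence
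\begin{equation}\label{two sided}
C^{-1}\Tr(\Phi_\varepsilon(xG^2x^*))\leq\int\tau_\theta(\Phi_\varepsilon(xh_s^2x^*))ds\leq C\,\Tr(\Phi_\varepsilon(xG^2x^*)).
\end{equation}

For every compact $T,$ we have
$$\varepsilon^2N(\varepsilon,T)\leq\Tr(\Phi_\varepsilon(TT^*))=2\int_0^\varepsilon rN(r,T)dr.$$
So $\sup_\varepsilon\varepsilon^{-1}\Tr(\Phi_\varepsilon(xG^2x^*))$ lies between $\|xG\|_{1,\infty}$ and $2\|xG\|_{1,\infty}.$ Likewise, the supremum of $\varepsilon^{-1}\int\tau_\theta(\Phi_\varepsilon(xh_s^2x^*))ds$ agrees with $\sup_\varepsilon\varepsilon\int N(\varepsilon,xh_s)ds$ up to a factor of $2.$ The theorem follows from \eqref{two sided} and a linear change of the variable $s.$
\end{proof}

Since $\tau_\theta(\Phi_\varepsilon(yy^*))\geq\min\{\|y\|_2^2,\varepsilon^2\},$ inequality \eqref{two sided} also yields
\begin{equation}\label{necessary}
\varepsilon\,\big|\{s\in\R^d:\ \|xh_s\|_2\geq\varepsilon\}\big|\leq C\|xG\|_{1,\infty},\qquad\varepsilon>0.
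\end{equation}

\begin{prop}\label{sharp prop}
There exists $x\in H^{\frac d2,1}(\Rt)$ such that $xG\notin\LL_{1,\infty}.$
\end{prop}
\begin{proof}
Assume the contrary. By the closed graph theorem for quasi-Banach spaces,
\begin{equation}\label{false}
\|(T_{g^{1/2}}y)\cdot G\|_{1,\infty}\leq C\|y\|_1,\qquad y\in L_1(\Rt).
\end{equation}
We test this inequality on random operators of rank one.

{\bf Step 1:} Define bounded operators $\Gamma_s$ on $\HH$ by $\Gamma_sy=(T_{g^{1/2}}y)h_s.$ Then $\Gamma_s=\sigma_s^{-1}\Gamma_0\sigma_s.$ The antiunitary $y\mapsto y^*$ conjugates $\Gamma_0$ to $hG^{1/2}.$ Since $g\notin L_1(\R^d),$ it follows from \eqref{hs} that $\Gamma_0$ is not Hilbert--Schmidt.

For $0\leq b\in L_\infty(\Rt),$ let $\Lambda(b)$ be the positive operator $y\mapsto byb$ on $\HH.$ It increases with $b,$ because left and right multiplications commute. The operators $b_r=A(\chi_{\BB_r})$ increase to $1$ as $r\to\infty.$ Therefore,
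$$L(r)^2:=\Tr(\Gamma_0\Lambda(b_r)\Gamma_0^*)\to\infty.$$
If $s\in\BB_r,$ then $\sigma_s(b_{2r})\geq b_r,$ and so
$$\Tr(\Gamma_s\Lambda(b_{2r})\Gamma_s^*)=\Tr(\Gamma_0\Lambda(\sigma_s(b_{2r}))\Gamma_0^*)\geq L(r)^2.$$

{\bf Step 2:} Write $b_{2r}=\sum_ic_i|v_i\rangle\langle v_i|,$ where $\{v_i\}$ is an orthonormal basis of $\hh.$ Take independent symmetric random signs $\omega_i,\omega_j'$ and set
$$y=\sum_{i,j}\omega_i\omega_j'\sqrt{c_ic_j}\,|v_i\rangle\langle v_j|.$$
This operator has rank one, and $\|y\|_1=\sum_ic_i=\kappa|\BB_{2r}|.$ By Step 1,
$$\mathbb{E}\|\Gamma_sy\|_2^2=\Tr(\Gamma_s\Lambda(b_{2r})\Gamma_s^*)\geq L(r)^2,\qquad s\in\BB_r.$$
In any Hilbert space, $\mathbb{E}\|\sum_i\omega_i\xi_i\|^4\leq3(\sum_i\|\xi_i\|^2)^2.$ Applying this to each family of signs in turn, with Minkowski's inequality in between, we obtain $\mathbb{E}\|\Gamma_sy\|_2^4\leq9(\mathbb{E}\|\Gamma_sy\|_2^2)^2.$ By the Paley--Zygmund inequality,
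$$\mathbb{P}\big(\|\Gamma_sy\|_2\geq\tfrac12L(r)\big)\geq\big(\tfrac34\big)^2\cdot\tfrac19=\tfrac1{16},\qquad s\in\BB_r.$$
By Fubini's theorem, for some choice of signs the element $x=T_{g^{1/2}}y$ satisfies $\|xh_s\|_2\geq\frac12L(r)$ on a set of measure at least $\frac1{16}|\BB_r|.$ Now \eqref{necessary} and \eqref{false} give $L(r)|\BB_r|\leq C|\BB_{2r}|.$ This contradicts $L(r)\to\infty.$
\end{proof}

\section{Integration formula for arbitrary traces}\label{trace section}

In this section, constants may depend on the operators involved, but not on $n$ or $k.$

\begin{lem}\label{integrable}
If $xG\in\LL_{1,\infty},$ then $c_\theta\|x\|_1\leq\|xG\|_{1,\infty}.$
\end{lem}
\begin{proof}
For $1<p<2,$ we infer from \eqref{hs} and \eqref{alt} that
$$\tau_\theta(|x|^p)\cdot\kappa\int g^p=\big\||x|^{\frac p2}G^{\frac p2}\big\|_2^2\leq\|xG\|_{1,\infty}^p\sum_{k\geq1}k^{-p}.$$
Multiply by $p-1$ and let $p\downarrow1.$ We have $(p-1)\kappa\int g^p\to c_\theta$ and $(p-1)\sum k^{-p}\to1,$ so Fatou's lemma yields the assertion.
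\end{proof}

The following comparison of an eigenvalue sum with an ordinary trace is in the spirit of the theory of modulated operators \cite{KLPS}.

\begin{lem}\label{splitting}
Let $S\in\LL_{1,\infty}.$ Suppose that, for every $n\geq1,$ we have $S=S_n'+S_n'',$ where
$$\mu(k,S_n')\leq Cn^{\frac14}(k+1)^{-\frac54},\qquad\mu(k,S_n'')\leq Cn^{-\frac14}(k+1)^{-\frac34},\qquad k\geq0.$$
Then $\Sigma_n(S)=\Tr(S_n')+O(1).$
\end{lem}
\begin{proof}
The hypothesis passes to real and imaginary parts. By Theorem \ref{kalton}, we may therefore assume that $S,$ $S_n'$ and $S_n''$ are self-adjoint. Let $P$ and $P'$ be the projections onto the spans of the first $n$ eigenvectors of $S$ and of $S_n',$ respectively. Let $Q=P\vee P',$ which has rank at most $2n.$ We have
$$\Sigma_n(S)-\Tr(S_n')=\Tr(S_n''Q)-\Tr(S(Q-P))-\Tr(S_n'(1-Q)).$$
The three terms on the right are bounded in modulus by
$$\sum_{k<2n}\mu(k,S_n''),\qquad n\mu(n,S),\qquad\sum_{k\geq n}\mu(k,S_n'),$$
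respectively. Each of these is $O(1).$
\end{proof}

We state the next proposition in a form which covers both $xG$ and $x\otimes Z.$

\begin{prop}\label{eigen prop}
Let $L_\infty(\Rt)$ act normally and unitally on a separable Hilbert space. Let $B$ be an injective operator on this space with $0\leq B\leq1.$ Suppose that a measure $\nu$ on $(0,1]$ and a number $c$ satisfy
\begin{equation}\label{hyp}
\|yf(B)\|_2^2=\|y\|_2^2\int|f|^2d\nu,\qquad\sup_{0<t<1}\Big|\int_{(t,1]}b\,d\nu(b)-c\log\frac1t\Big|<\infty,
\end{equation}
for all $y\in L_2(\Rt)$ and all bounded $f\in L_2(\nu).$ If $x\in L_1(\Rt)$ and $xB\in\LL_{1,\infty},$ then
$$\Sigma_n(xB)=c\,\tau_\theta\big(x\log_+(n|x|)\big)+O(1).$$
\end{prop}
\begin{proof}
Since $|\log_+(\rho a)-\log_+a|\leq|\log\rho|$ for $\rho>0,$ we may rescale and assume that $\|x\|_\infty\leq1.$ Let $x=u|x|$ be the polar decomposition. Set
$$R=B^{\frac14}u|x|^{\frac14},\qquad Y=|x|^{\frac34}B^{\frac34}.$$
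By \eqref{alt}, $Y\in\LL_{\frac43,\infty}.$ The operators $RY=B^{\frac14}\cdot xB^{\frac34}$ and $xB=xB^{\frac34}\cdot B^{\frac14}$ have the same non-zero eigenvalues, with the same multiplicities.

{\bf Step 1:} We split $R$ by Cwikel's method \cite{Cwikel}. For $i,j\geq0,$ set
$$I_j=(2^{-j-1},2^{-j}],\quad p_i=\chi_{I_i}(|x|),\quad q_j=\chi_{I_j}(B),\quad R_{ij}=q_jRp_i.$$
By \eqref{hyp}, the integrals $\int_{I_j}b\,d\nu$ are bounded. Hence
$$\|R_{ij}\|_\infty\leq2^{-\frac{i+j}4},\qquad\|R_{ij}\|_2^2=\tau_\theta(|x|^{\frac12}p_i)\int_{I_j}b^{\frac12}d\nu\leq C2^{\frac{j-i}2}\tau_\theta(p_i).$$
Given $n,$ choose $l$ with $2^l\leq n<2^{l+1}.$ Let $R_n'=\sum_{i+j\leq l}R_{ij}$ and $R_n''=R-R_n'.$ The operators $R_{ij}$ are pairwise orthogonal in $\LL_2,$ so
$$\|R_n'\|_2^2\leq C2^{\frac l2}\sum_i2^{-i}\tau_\theta(p_i)\leq Cn^{\frac12}\|x\|_1.$$
For fixed $r,$ the operators $R_{ij}$ with $i+j=r$ have pairwise orthogonal left supports and pairwise orthogonal right supports. Thus
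$$\|R_n''\|_\infty\leq\sum_{r>l}\Big\|\sum_{i+j=r}R_{ij}\Big\|_\infty\leq\sum_{r>l}2^{-\frac r4}\leq Cn^{-\frac14}.$$
In particular, $\mu(k,R_n')\leq Cn^{\frac14}(k+1)^{-\frac12}.$ Taking $n=k+1,$ we see that $R\in\LL_{4,\infty},$ and so $RY\in\LL_{1,\infty}.$ The decomposition $RY=R_n'Y+R_n''Y$ satisfies the hypothesis of Lemma \ref{splitting}. Therefore,
$$\Sigma_n(xB)=\Tr(R_n'Y)+O(1).$$

{\bf Step 2:} Both $R_{ij}^*$ and $Y$ are of the form $yf(B)$ with $y\in L_2(\Rt)$ and $f\in L_2(\nu).$ Polarising the identity in \eqref{hyp} in $y$ and in $f,$ we obtain
$$\Tr(R_{ij}Y)=\tau_\theta(xp_i)\int_{I_j}b\,d\nu.$$
Hence $\Tr(R_n'Y)=\tau_\theta(xw_n(|x|)),$ where
$$w_n=\sum_{i=0}^l\chi_{I_i}\cdot\int_{(2^{i-l-1},1]}b\,d\nu.$$
If $a\in I_i,$ then $2^{l-i-1}<na<2^{l-i+1}.$ So \eqref{hyp} gives $|w_n(a)-c\log_+(na)|\leq C$ for all $a\in[0,1]$ and all $n.$ Since $x\in L_1(\Rt),$ the assertion follows.
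\end{proof}

\begin{proof}[Proof of Theorem \ref{all traces}]
By Lemma \ref{integrable}, $x\in L_1(\Rt).$ The singular values of $x\otimes Z$ are the numbers $\mu(j,x)/(k+1),$ and at most $\|x\|_1/\varepsilon$ of them exceed $\varepsilon.$ So $\|x\otimes Z\|_{1,\infty}\leq\|x\|_1.$

We apply Proposition \ref{eigen prop} twice. First, let $B=G$ and let $\nu$ be the image of the measure $\kappa\,dt$ under $g.$ By \eqref{hs} and integration in polar coordinates, \eqref{hyp} holds with $c=\kappa|\BB_1|=c_\theta.$ Second, let the algebra act on $\hh\otimes l_2$ by $y\otimes1,$ let $B=1\otimes Z$ and let $\nu=\sum_{k\geq1}\delta_{1/k}.$ Then \eqref{hyp} holds with $c=1.$ We obtain
\begin{equation}\label{sums}
\Sigma_n(xG)=c_\theta\tau_\theta\big(x\log_+(n|x|)\big)+O(1)=c_\theta\Sigma_n(x\otimes Z)+O(1).
\end{equation}
By Theorem \ref{kalton}, $\varphi(xG)=c_\theta\varphi(x\otimes Z)$ for every trace $\varphi.$ If $\varphi$ is normalised and continuous, then $y\mapsto\varphi(y\otimes Z)$ is a bounded functional on $L_1(\Rt)$ which equals $1$ on every rank one projection. So it coincides with $\tau_\theta.$ This proves (a).

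Formula \eqref{cif} holds for all normalised traces exactly when all traces vanish on $xG-c_\theta\tau_\theta(x)Z.$ By Theorem \ref{kalton}, this means that $\Sigma_n(xG)=c_\theta\tau_\theta(x)\log n+O(1).$ Since $\log_+(na)=\log n+\log\max\{a,\frac1n\},$ the criterion in (b) follows from \eqref{sums}. Its form for $x\geq0$ follows by monotone convergence.

Finally, take $y\geq0$ with $\tau_\theta(y)=1$ and with eigenvalues proportional to $(k\log^2k)^{-1},$ $k\geq2.$ The function $\Psi(r)=-r\log r$ is concave and non-negative on $[0,1],$ and $\tau_\theta(\Psi(y))=\infty.$ The element $x=y_\delta$ is positive and belongs to every $W^{k,1}(\Rt).$ It has the form $\int\sigma_s(y)d\gamma(s)$ for a probability measure $\gamma.$ Jensen's inequality in an eigenbasis of $x$ gives
$$\tau_\theta(\Psi(x))\geq\int\tau_\theta(\Psi(\sigma_s(y)))d\gamma(s)=\infty.$$
So the condition in (b) fails for $x.$
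\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Estimate \eqref{cwikel} is Proposition \ref{cwikel prop}. Formula \eqref{cif} for $x\in W^{\frac d2,1}(\Rt)$ then follows from Theorem \ref{all traces} (a).

By \eqref{embed}, the spaces $W^{k,1}$ with $k\geq\frac d2$ and $H^{s,1}$ with $s>\frac d2$ are contained in $W^{\frac d2,1}.$ The spaces $W^{k,1}$ with $k<\frac d2$ and $H^{s,1}$ with $s\leq\frac d2$ contain $H^{\frac d2,1},$ and hence contain the element $x$ given by Proposition \ref{sharp prop}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Berezin} Berezin F. {\it Covariant and contravariant symbols of operators.} Math. USSR-Izv. {\bf 6} (1972), 1117--1151.
\bibitem{Cadilhac} Cadilhac L. {\it Weak boundedness of Calder\'on--Zygmund operators on noncommutative $L_1$-spaces.} J. Funct. Anal. {\bf 274} (2018), 769--796.
\bibitem{CGRS} Carey A., Gayral V., Rennie A., Sukochev F. {\it Integration on locally compact noncommutative spaces.} J. Funct. Anal. {\bf 263} (2012), 383--414.
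\bibitem{CPSZ} Caspers M., Potapov D., Sukochev F., Zanin D. {\it Weak type commutator and Lipschitz estimates: resolution of the Nazarov--Peller conjecture.} Amer. J. Math. {\bf 141} (2019), 593--610.
\bibitem{CW} Coifman R., Weiss G. {\it Transference methods in analysis.} CBMS Regional Conference Series in Mathematics, {\bf 31}, American Mathematical Society, 1977.
\bibitem{action} Connes A. {\it The action functional in noncommutative geometry.} Comm. Math. Phys. {\bf 117} (1988), 673--683.
\bibitem{Cwikel} Cwikel M. {\it Weak type estimates for singular values and the number of bound states of Schr\"odinger operators.} Ann. of Math. {\bf 106} (1977), 93--100.
\bibitem{Folland} Folland G. {\it Harmonic analysis in phase space.} Princeton University Press, 1989.
\bibitem{gayral} Gayral V., Gracia-Bond\'ia J., Iochum B., Sch\"ucker T., V\'arilly J. {\it Moyal planes are spectral triples.} Comm. Math. Phys. {\bf 246} (2004), 569--623.
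\bibitem{Kalton} Kalton N. {\it Spectral characterization of sums of commutators. I.} J. Reine Angew. Math. {\bf 504} (1998), 115--125.
\bibitem{KLPS} Kalton N., Lord S., Potapov D., Sukochev F. {\it Traces of compact operators and the noncommutative residue.} Adv. Math. {\bf 235} (2013), 1--55.
\bibitem{Kosaki} Kosaki H. {\it An inequality of Araki--Lieb--Thirring (von Neumann algebra case).} Proc. Amer. Math. Soc. {\bf 114} (1992), 477--481.
\bibitem{LeSZ} Levitina G., Sukochev F., Zanin D. {\it Cwikel estimates revisited.} Proc. Lond. Math. Soc. {\bf 120} (2020), 265--304.
\bibitem{Lieb} Lieb E. {\it The classical limit of quantum spin systems.} Comm. Math. Phys. {\bf 31} (1973), 327--340.
\bibitem{LPS} Lord S., Potapov D., Sukochev F. {\it Measures from Dixmier traces and zeta functions.} J. Funct. Anal. {\bf 259} (2010), 1915--1949.
\bibitem{LSZ} Lord S., Sukochev F., Zanin D. {\it Singular traces. Theory and applications.} De Gruyter, Berlin, 2013.
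\bibitem{MSZ} McDonald E., Sukochev F., Zanin D. {\it A $C^*$-algebraic approach to the principal symbol II.} Math. Ann. {\bf 374} (2019), 273--322.
\bibitem{PWZ} Pang C., Wang M., Zhang H. {\it Endpoint Schatten class properties of commutators on quantum Euclidean spaces.} arXiv:2611.06405.
\bibitem{Parcet} Parcet J. {\it Pseudo-localization of singular integrals and noncommutative Calder\'on--Zygmund theory.} J. Funct. Anal. {\bf 256} (2009), 509--593.
\bibitem{Stein} Stein E. {\it Singular integrals and differentiability properties of functions.} Princeton University Press, 1970.
\bibitem{SZ} Sukochev F., Zanin D. {\it Connes integration formula for the noncommutative plane.} Comm. Math. Phys. {\bf 359} (2018), 449--466; arXiv:1703.04256.
\end{thebibliography}

\end{document}
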